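\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{A short proof of the pointwise convergence of averages along cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Assani's theorem that the averages along cubes of seven bounded functions converge almost everywhere. It needs only Birkhoff's theorem, the ergodic decomposition and the spectral theorem. The same induction treats $2^k-1$ functions.
\end{abstract}
\maketitle

\section{Introduction}

Averages along cubes go back to V.~Bergelson \cite{B}. For a measure preserving system $(X,\mathcal B,\mu,T)$ and bounded functions $f_i$, he showed that
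\begin{equation}\label{three}
\frac1{N^2}\sum_{n,m=0}^{N-1}f_1(T^nx)f_2(T^mx)f_3(T^{n+m}x)
\end{equation}
has a limit in $L^2$. B.~Host and B.~Kra obtained the same conclusion for seven functions \cite{HK04} and then for $2^k-1$ functions \cite{HK05}. Convergence a.e.\ is due to I.~Assani, in \cite{A1} for three and seven functions and in \cite{A2} for all $k$. His proof uses uniform Wiener--Wintner estimates to pass to the Conze--Lesigne ($CL$) factor. There it relies on the description of this factor by nilsystems and on A.~Leibman's convergence theorem \cite{L}.

The later proofs also rest on structure theory. Q.~Chu and N.~Frantzikinakis \cite{CF}, who allow a different transformation for each function, use the Host--Kra structure theorem and nilsequences. W.~Huang, S.~Shao and X.~Ye \cite{HSY} combine the structure theorem with strictly ergodic models. S.~Donoso and W.~Sun \cite{DS}, who treat commuting transformations, use sated and magic extensions together with strictly ergodic models.

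For a single transformation none of these tools is needed, and neither are characteristic factors or seminorms. We prove the main theorem of \cite{A1} directly.

\begin{theorem}[Assani]\label{main}
Let $T$ preserve the probability measure $\mu$ on $(X,\mathcal B)$ and let $f_1,\dots,f_7$ be bounded and measurable. Then for a.e.\ $x$ the sequence
\begin{multline}\label{seven}
\frac1{N^3}\sum_{m,n,p=0}^{N-1}f_1(T^mx)f_2(T^nx)f_3(T^{m+n}x)\\
\times f_4(T^px)f_5(T^{m+p}x)f_6(T^{n+p}x)f_7(T^{m+n+p}x)
\end{multline}
has a limit.
\end{theorem}

The other two results of \cite{A1} then follow quickly. Recall that a factor is characteristic for pointwise convergence if the a.e.\ limit is unchanged when each $f_i$ is replaced by its conditional expectation on that factor.

\begin{theorem}\label{char}
For ergodic $T$, the Kronecker factor is characteristic for the pointwise convergence of \eqref{three}, and the $CL$ factor for that of \eqref{seven}.
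\end{theorem}

The first assertion of the next theorem is the result of \cite{A2}, except that the side lengths may grow independently.

\begin{theorem}\label{all}
Let $k\ge1$ and let $f_\epsilon$, $\epsilon\in\{0,1\}^k\setminus\{0\}$, be bounded measurable functions on a measure preserving system. Then
\[
\frac1{N_1\cdots N_k}\sum_{n_1=0}^{N_1-1}\cdots\sum_{n_k=0}^{N_k-1}\ \prod_{\epsilon\ne0}f_\epsilon(T^{\epsilon\cdot n}x)
\]
converges a.e.\ as $\min_iN_i\to\infty$. If $T$ is weakly mixing, the limit is $\prod_{\epsilon\neq0}\int f_\epsilon\,d\mu$.
\end{theorem}

The idea is as follows. The summand in \eqref{seven} has the form $U_{m,n}(x)W_{m,n}(T^px)$. For ergodic $T$ we show that the average of $W_{m,n}(T^px)$ over $p$ may be replaced by $\int W_{m,n}(y)\,d\mu(y)$. What remains is the integral in $y$ of an average of type \eqref{three} for $T\times T$. One more application of the same step leads to Birkhoff's theorem.

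Several ingredients are borrowed. Splitting the cube into two opposite faces and treating the inner average by the Cauchy--Schwarz and van der Corput inequalities is the scheme of \cite{A1}, also followed in \cite{CF}. In those papers the inner average is shown to be small when a function has zero seminorm. Here it is shown to be close to its integral for all functions, so there is no structured case left to treat. The end of the proof of Lemma~\ref{replace} is the argument of Maker's ergodic theorem \cite{M}. The identity \eqref{swap} below is an instance of the symmetry of the Host--Kra cube measures \cite{HK05}, and we give a direct proof of it. A Fubini principle like \eqref{fubini} is applied to cubic averages in norm by Bergelson and Leibman \cite{BL}.

\section{Proofs}

By multilinearity we may take all given functions real. We write $\N=\{0,1,\dots\}$, $Tf=f\circ T$, $(f\otimes g)(x,y)=f(x)g(y)$, and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\mu)$.

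Let $c:\N^d\to\mathbb R$ be bounded. For $N=(N_1,\dots,N_d)$, let $\E_{n<N}\,c(n)$ be the average of $c$ over the box $\{n:0\le n_i<N_i\text{ for all }i\}$. If these averages converge as $\min_iN_i\to\infty$, we call the limit the \emph{mean} of $c$ and denote it by $\M_nc(n)$. By dominated convergence, if a uniformly bounded family of functions has a mean a.e., then its integrals have a mean, and $\M_n$ commutes with the integral. Also, if $c(n,m)$ has a mean in $(n,m)$, and has a mean in $m$ for each $n$, then
\begin{equation}\label{fubini}
\M_n\M_m\,c(n,m)=\M_{n,m}\,c(n,m).
\end{equation}
To see this, let the sides of the box in $m$ tend to infinity first. Here $n$ and $m$ may be multi-indices.

A \emph{cube family of order $d$} for $T$ is a family of functions
\[
W_n=\prod_{\epsilon\in\{0,1\}^d}T^{\epsilon\cdot n}g_\epsilon,\qquad n\in\N^d,
\]
where the $g_\epsilon$ are bounded, real and measurable. Two rules are immediate from the definition.
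\begin{itemize}
\item If $U$ and $W$ are cube families of order $d$ for $T$, so are $U_nW_n$ and, for fixed $h$, $T^hW_n$. Moreover $U_n\otimes W_n$ is one for $T\times T$.
\item The cube families of order $d+1$ are exactly the families $(n,m)\mapsto U_n\cdot T^mW_n$ with $U$ and $W$ of order $d$.
\end{itemize}
We prove the following statement by induction on $d$.

\medskip
\noindent$(P_d)$\quad \emph{In every measure preserving system, every cube family of order $d$ has a mean at almost every point.}
\medskip

Birkhoff's theorem is $(P_1)$, and Theorem~\ref{main} is contained in $(P_3)$.

It is enough to prove $(P_d)$ for invertible ergodic systems. Indeed, let the $g_\epsilon$ take values in a compact interval $I$. The sequence $\big((g_\epsilon(T^jx))_\epsilon\big)_{j\ge0}$ is stationary, so its law extends to a shift invariant measure on $(I^{2^d})^{\mathbb Z}$. The sequences for which the mean exists form a Borel set. If this set has full measure for every ergodic shift invariant measure, then by the ergodic decomposition it has full measure for every invariant one.

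\subsection{The averages of three functions}

The first lemma contains the whole pointwise argument, in every dimension. It reduces the induction step to an identity between integrals.

\begin{lemma}\label{replace}
Assume $(P_d)$. Let $T$ be ergodic and let $U,W$ be cube families of order $d$. Suppose that
\begin{equation}\label{swap}
\M_h\M_n\langle W_n,T^hW_n\rangle=\M_n\Big(\int W_n\,d\mu\Big)^2 .
\end{equation}
Then $U_n(x)W_n(T^mx)$ has a mean in $(n,m)$ for a.e.\ $x$.
\end{lemma}

\begin{proof}
We may assume $|U_n|,|W_n|\le1$. By $(P_d)$ for $T\times T$, the family $U_n(x)W_n(y)$ has a mean for a.e.\ $(x,y)$. Integrating in $y$, we see that $U_n(x)\int W_n\,d\mu$ has a mean for a.e.\ $x$. So, with $w_n=W_n-\int W_n\,d\mu$, it suffices to prove that
\[
R_{N,L}(x)=\E_{n<N}\E_{m<L}\,U_n(x)w_n(T^mx)
\]
tends to $0$ a.e.\ as $L$ and $\min_i N_i$ tend to infinity.

Fix $H\ge1$ and put
\[
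Q_N=\E_{n<N}\big(\E_{h<H}T^hw_n\big)^2 .
\]
Expanding the square gives terms of three kinds:
\[
T^hW_n\cdot T^{h'}W_n,\qquad T^hW_n\cdot\int W_n\,d\mu,\qquad \Big(\int W_n\,d\mu\Big)^2 .
\]
Each has a mean in $n$ a.e.: the first by $(P_d)$, the second by the previous paragraph with $T^hW_n$ in place of $U_n$, and the third by integrating the second. Hence $Q_N$ converges a.e.\ to a function $Q$, which depends on $H$, and
\[
\int Q\,d\mu=\frac1{H^2}\sum_{h,h'=0}^{H-1}\gamma(|h-h'|),\qquad\text{where }\gamma(h)=\M_n\langle w_n,T^hw_n\rangle .
\]
Since $\langle w_n,T^hw_n\rangle=\langle W_n,T^hW_n\rangle-(\int W_n\,d\mu)^2$, hypothesis \eqref{swap} says that $\sum_{h<H}\gamma(h)=o(H)$. The double sum is therefore $o(H^2)$, that is,
\begin{equation}\label{small}
\int Q\,d\mu\to0\qquad\text{as }H\to\infty .
\end{equation}

As $|w_n|\le2$, replacing $m$ by $m+h$ with $0\le h<H$ changes $R_{N,L}$ by at most $4H/L$. Averaging over $h$ and applying the Cauchy--Schwarz inequality, we get
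\[
|R_{N,L}(x)|\le\big(\E_{m<L}\,Q_N(T^mx)\big)^{1/2}+\frac{4H}{L}.
\]
Let $Q^*_K=\sup\{Q_N:\min_iN_i\ge K\}$. Once $\min_iN_i\ge K$ we may replace $Q_N$ by $Q_K^*$ on the right. Birkhoff's theorem for $Q_K^*$ then gives
\[
\limsup_{N,L}|R_{N,L}(x)|\le\Big(\int Q_K^*\,d\mu\Big)^{1/2}\qquad\text{for a.e.\ }x .
\]
The functions $Q^*_K$ are bounded by $4$ and decrease a.e.\ to $Q$. Let $K\to\infty$, then let $H\to\infty$ and use \eqref{small}.
\end{proof}

For $d=1$, identity \eqref{swap} comes from the simplicity of the eigenvalues.

\begin{lemma}\label{wiener}
If $T$ is invertible and ergodic and $F,G\in L^2(\mu)$ are real, then
\[
\M_h\,\langle F,T^hF\rangle\langle G,T^hG\rangle=\M_j\,\langle F,T^jG\rangle^2,
\]
and both means exist.
\end{lemma}

\begin{proof}
Let $\Pi_\lambda$ be the orthogonal projection of complex $L^2(\mu)$ onto $\{f:Tf=\lambda f\}$. By the spectral theorem, $\langle T^jf,g\rangle=\int z^j\,d\sigma$ for a complex measure $\sigma$ on the unit circle with $\sigma\{\lambda\}=\langle\Pi_\lambda f,\Pi_\lambda g\rangle$. For any two complex measures $\sigma,\tau$ on the circle we have Wiener's formula
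\[
\M_j\int z^j\,d\sigma\ \overline{\int z^j\,d\tau}=\sum_\lambda\sigma\{\lambda\}\overline{\tau\{\lambda\}},
\]
because the mean of $(z\bar\zeta)^j$ is $1$ if $z=\zeta$ and $0$ otherwise. The correlations in the statement are real, so the two means are
\[
\sum_\lambda\|\Pi_\lambda F\|_2^2\,\|\Pi_\lambda G\|_2^2\qquad\text{and}\qquad\sum_\lambda|\langle\Pi_\lambda F,\Pi_\lambda G\rangle|^2 .
\]
They agree term by term, since the eigenspaces of an ergodic transformation have dimension at most one.
\end{proof}

\begin{theorem}\label{P2}
Statement $(P_2)$ holds. In particular, the averages \eqref{three} converge a.e.
\end{theorem}

\begin{proof}
Let $T$ be invertible and ergodic. A cube family of order $1$ has the form $W_j=F\cdot T^jG$. Then $\int W_j\,d\mu=\langle F,T^jG\rangle$, and by ergodicity
\begin{equation}\label{inner}
\M_j\langle W_j,T^hW_j\rangle=\M_j\int(F\,T^hF)\cdot T^j(G\,T^hG)\,d\mu=\langle F,T^hF\rangle\langle G,T^hG\rangle .
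\end{equation}
So \eqref{swap} is Lemma~\ref{wiener}, and Lemma~\ref{replace} with $d=1$ applies.
\end{proof}

\subsection{The averages of seven functions}

In higher dimension, \eqref{swap} follows from Lemma~\ref{wiener} by exchanging two means. The induction hypothesis for $T\times T$ justifies the exchange.

\begin{lemma}\label{exchange}
Let $d\ge2$ and assume $(P_d)$. If $T$ is invertible and ergodic, then every cube family $W$ of order $d$ satisfies \eqref{swap}.
\end{lemma}

\begin{proof}
Write the index as $(q,j)\in\N^{d-1}\times\N$, so that $W_{q,j}=F_q\cdot T^jG_q$ for cube families $F,G$ of order $d-1$. Put
\begin{align*}
\phi(q,h)&=\langle F_q,T^hF_q\rangle\langle G_q,T^hG_q\rangle\\
&=\int(F_q\otimes G_q)\cdot(T\times T)^h(F_q\otimes G_q)\,d(\mu\times\mu).
\end{align*}
The integrand, indexed by $(q,h)$, is a cube family of order $d$ for $T\times T$. By $(P_d)$, $\phi$ has a mean in $(q,h)$. Likewise $\langle W_{q,j},T^hW_{q,j}\rangle$, for fixed $h$, and $(\int W_{q,j}\,d\mu)^2$ have means in $(q,j)$, being integrals of cube families of order $d$ for $T$ and $T\times T$ respectively. For fixed $q$, formula \eqref{inner} and Lemma~\ref{wiener} give
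\[
\M_j\langle W_{q,j},T^hW_{q,j}\rangle=\phi(q,h),\qquad \M_h\phi(q,h)=\M_j\Big(\int W_{q,j}\,d\mu\Big)^2 .
\]
Repeated use of \eqref{fubini} now yields
\begin{align*}
\M_h\M_{q,j}\langle W_{q,j},T^hW_{q,j}\rangle&=\M_h\M_q\,\phi(q,h)=\M_q\M_h\,\phi(q,h)\\
&=\M_{q,j}\Big(\int W_{q,j}\,d\mu\Big)^2 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{replace} and~\ref{exchange} show that $(P_d)$ implies $(P_{d+1})$ for $d\ge2$. By Theorem~\ref{P2}, $(P_d)$ therefore holds for all $d$. The summand of \eqref{seven} is the cube family $U_{m,n}\cdot T^pW_{m,n}$ of order $3$, with
\[
U_{m,n}=T^mf_1\cdot T^nf_2\cdot T^{m+n}f_3,\qquad W_{m,n}=f_4\cdot T^mf_5\cdot T^nf_6\cdot T^{m+n}f_7,
\]
so $(P_3)$ gives the theorem.
\end{proof}

\noindent\textbf{Remark.} For ergodic $T$, \eqref{fubini} and Birkhoff's theorem identify the limit. For cube families $U,W$ of order $d$ and a.e.\ $x$,
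\begin{equation}\label{limit}
\M_{n,m}\,U_n(x)W_n(T^mx)=\M_n\,U_n(x)\int W_n\,d\mu=\int\M_n\,U_n(x)W_n(y)\,d\mu(y).
\end{equation}

\subsection{Proof of Theorem \ref{char}}

The Host--Kra seminorms of a bounded real function are defined by $\sn{f}_1=|\int f\,d\mu|$ and $\sn{f}_{k+1}^{2^{k+1}}=\M_h\sn{f\,T^hf}_k^{2^k}$. We use the description of the two factors from \cite{HK05}: the conditional expectation of $f$ on the Kronecker factor vanishes if and only if $\sn f_2=0$, and that on the $CL$ factor vanishes if and only if $\sn f_3=0$. By multilinearity, it suffices to show that the a.e.\ limit $\ell$ of $\E_{n<N}\prod_{\epsilon\ne0}T^{\epsilon\cdot n}f_\epsilon$, where $\epsilon\in\{0,1\}^k$, is zero when some $\sn{f_\epsilon}_k=0$. This is the usual Cauchy--Schwarz argument.

For a cube family $V$ of order $k\ge2$ built from functions $g_\epsilon$, let $\Lambda(V)$ be the mean of its integrals. If all $g_\epsilon$ equal $g$, then $\Lambda(V)=\sn g_k^{2^k}$ by \eqref{fubini}. In general, single out any one variable $m$ and write $V=U_n\cdot T^mW_n$. By \eqref{limit}, $\Lambda(V)=\M_n\int U_n\,d\mu\int W_n\,d\mu$, and so
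\[
\Lambda(V)^2\le\Lambda(U_n\cdot T^mU_n)\,\Lambda(W_n\cdot T^mW_n).
\]
Doing this once in each of the $k$ variables gives $|\Lambda(V)|\le\prod_\epsilon\sn{g_\epsilon}_k$. Take $g_0=\ell$ and $g_\epsilon=f_\epsilon$ for $\epsilon\ne0$. Then $\int\ell^2\,d\mu=\Lambda(V)=0$. \qed

\subsection{Proof of Theorem \ref{all}}

The convergence is $(P_k)$. We show by induction on $d$ that, in every weakly mixing system, the cube family of order $d$ built from functions $g_\epsilon$ has mean $g_0\prod_{\epsilon\ne0}\int g_\epsilon\,d\mu$ a.e. For $d=1$ this is Birkhoff's theorem.

Let $U$ and $W$ be of order $d$, built from $(g_\epsilon)$ and $(g'_\epsilon)$. Since $T\times T$ is weakly mixing, the induction hypothesis gives, for a.e.\ $(x,y)$,
\[
\M_n\,U_n(x)W_n(y)=g_0(x)g_0'(y)\prod_{\epsilon\ne0}\int g_\epsilon\,d\mu\int g'_\epsilon\,d\mu .
\]
Inserting this in \eqref{limit} proves the claim for order $d+1$. \qed

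\end{document}
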